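# Optimal Gaussian approximation over convex sets for non-stationary time series of diverging dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian approximation, uniformly over all convex sets, of the normalized sum of a $d$-dimensional non-stationary and possibly nonlinear time series of length $n$. If the physical dependence measures in $\mathcal L^{12}$ decay like $l^{-1-\alpha}$ for some $\alpha>1/2$, the error is at most $Cd/\sqrt n$, with no logarithmic factor. Lower bounds show that the order $d/\sqrt n$ is exact and that the bound fails for every $\alpha<1/2$. The approximation is therefore uniformly valid if and only if $d=o(\sqrt n)$. Earlier results for time series reached dimension $n^{2/5-\epsilon}$ and rate $n^{-1/2+\epsilon}$. The proof resamples the innovations and replaces the lost randomness by a Gaussian vector whose covariance matrix is itself random. The result is applied to the sieve statistics used for inference on precision matrices.

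*Keywords:* Non-stationary time series; physical dependence; Berry–Esseen bound; convex distance; diverging dimension; sieve inference; precision matrices.

## 1. Introduction

Let $z_1,\dots,z_n$ be a centered non-stationary time series in $\mathbb R^d$, and put $S=n^{-1/2}\sum_i z_i$. Let $G$ be a centered Gaussian vector with the covariance matrix of $S$, and define
$$\rho(S)=\sup_A|\mathbb P(S\in A)-\mathbb P(G\in A)|,$$
where $A$ ranges over the convex Borel sets. This distance controls quadratic forms, maxima, and simultaneous confidence regions built from $S$. In nonparametric inference $d$ counts lags and basis functions and must grow with $n$. The admissible growth of $d$ thus determines which procedures can be justified.

Ding and Zhou [7] met this problem when testing whether the precision matrix of a non-stationary series is diagonal or banded. Their statistics are quadratic forms in such a sum. Their approximation bound contains the term $d^6/\sqrt n$, multiplied by diverging tuning parameters, and assumes that the dependence measures decay faster than $l^{-10}$. Liu, Yang and Zhou [15] treated all convex sets. With sufficiently many moments and sufficiently short memory, they obtained the rate $n^{-1/2+\epsilon}$ and dimensions up to $n^{2/5-\epsilon}$. To our knowledge this is the best previous result for non-stationary time series.

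More is known in two special cases. For stationary scalar series, Jirak [12] proved the rate $n^{-1/2}$ under physical dependence, and in [13] he brought the required decay close to the necessary one. For independent vectors, Bentkus [2] and Raič [16] proved a third moment bound with a factor $d^{1/4}$, which Ling [14] and Zhilova [18] recently removed. Zhilova also gives dimension-free bounds for moments of order $q\in[3,4)$. The fourth moment bound of Fang and Koike [10] is typically of order $d^{5/4}/\sqrt n$, up to a logarithm that was removed in [4].

In this paper we prove
$$\rho(S)\le C\,d/\sqrt n\tag{1.1}$$
for non-stationary series whose dependence measures decay like $l^{-1-\alpha}$, for any $\alpha>1/2$. We also show that none of the three exponents, those of $d$, of $n$ and of the dependence, can be improved. Our contribution concerns dependent series, and we claim no novelty for independent summands. We assume twelve moments and do not claim that this number is minimal. The case $\alpha=1/2$ is left open.

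The usual reduction to independent blocks cannot give (1.1). Under polynomial decay the block length must grow like a power of $n$, and that power appears in the bound. We use a continuous interpolation instead. Each innovation is resampled at unit rate, and the randomness removed from $S$ is replaced by Gaussian noise. The covariance of this noise depends on the innovations, in a way that cancels the leading Stein discrepancy. The remaining third order error is integrable along the whole path. The fourth order error is controlled by the Hessians of convex functions, which in turn are bounded by the same identity.

Several ingredients have precedents. Resampling single coordinates in Stein's method goes back to Chatterjee [5]. The cancellation of third order terms by exchangeability is used in [10]. Gaussian increments with adapted covariances appear in [9]. Convexity along the edges of the discrete cube is used for rectangles in [6].

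Section 2 describes the time series and the properties we need. Section 3 states the upper and lower bounds, and Section 4 treats sieve statistics. The theorems are proved in Appendix A and the supporting results in Appendix B. Appendix C collects standard tools.

## 2. Non-stationary time series

Let $\eta=(\eta_j)_{j\in\mathbb Z}$ be independent random elements, and suppose that
$$z_i=H_i(\dots,\eta_{i-1},\eta_i)\in\mathbb R^d,\qquad \mathbb Ez_i=0,\qquad 1\le i\le n.\tag{2.1}$$
We call such a series causal. The maps $H_i$ may vary arbitrarily with $i$ and $n$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

Let $\eta'$ be an independent copy of $\eta$. For a function $f$ of $\eta$, let $f^{(j)}$ be its value after $\eta_j$ is replaced by $\eta_j'$, and put $\Delta_jf=f-f^{(j)}$. The norms of $\Delta_{i-l}z_i$ are the physical dependence measures of Wu [17].

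**Assumption 2.1.** For some $D,\lambda_*,\alpha>0$, we have $\operatorname{Cov}(S)\succeq\lambda_*I$ and
$$\|\Delta_{i-l}z_i\|_{12}\le D\,(l+1)^{-1-\alpha},\qquad 1\le i\le n,\ l\ge0 .$$

### 2.1. Examples

**Example 2.2 (Coordinatewise conditions).** Suppose that every coordinate of $z_i$ has $\mathcal L^{12}$ dependence measure at most $K(l+1)^{-1-\alpha}$. By Minkowski's inequality we may take $D=K\sqrt d$. This is the type of condition used in [15]. It covers the locally stationary model $z_i=H(i/n;\dots,\eta_{i-1},\eta_i)$, and no smoothness in the time argument is needed.

**Example 2.3 (Linear and nonlinear processes).** Let $z_i=\sum_lA_{il}\eta_{i-l}$, where the $\eta_j$ are centered, $\|\eta_j\|_{12}\le K\sqrt d$ and $\|A_{il}\|_{\rm op}\le K(l+1)^{-1-\alpha}$. Then $D\le2K^2\sqrt d$. Next let $y_i=R_i(y_{i-1},\eta_i)$, where $\|R_i(0,\eta_i)\|_{12}\le K\sqrt d$ and $\|R_i(x,\eta_i)-R_i(y,\eta_i)\|_{12}\le\varrho|x-y|$ with $\varrho<1$. The centered causal solution satisfies the dependence condition for every $\alpha$, with $D=O(\sqrt d)$.

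### 2.2. Properties under resampling

In this subsection Assumption 2.1 holds with $1/2<\alpha<1$, and the series depends on finitely many innovations. The symbol $\lesssim$ hides constants depending only on $\alpha$. Replace $z_i$ by $\operatorname{Cov}(S)^{-1/2}z_i$ and call the resulting sum $h$, so that $\operatorname{Cov}(h)=I$. Put
$$p=C_0D^2/\lambda_*,\qquad r=\sqrt{p/n},\qquad \delta=p/\sqrt n=r\sqrt p .$$
Lemma C.3 gives $d=\mathbb E|h|^2\lesssim D^2/\lambda_*$, so we can choose $C_0\ge1$ such that $p\ge3d$.

Let $\mathbb E_j$ integrate out $\eta_j$, and let $\mathbb E'$ integrate out $\eta'$. Define
$$\mathcal L=\sum_j(\mathbb E_j-\mathrm{Id}),\qquad P_\tau=e^{\tau\mathcal L},\qquad \Gamma(f,\tilde f)=\frac12\sum_j\mathbb E'[\Delta_jf\,(\Delta_j\tilde f)^\top].$$
The operator $P_\tau$ averages over a resampling of each innovation with probability $1-e^{-\tau}$. The eigenvalues of $-\mathcal L$ are nonnegative integers, and a function of $k$ innovations involves only eigenvalues at most $k$. Exchanging $\eta_j$ and $\eta'_j$ gives
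$$\mathbb E\langle-\mathcal Lf,\tilde f\rangle=\frac12\sum_j\mathbb E\langle\Delta_jf,\Delta_j\tilde f\rangle .\tag{2.2}$$
We set
$$h_\tau=P_\tau h,\qquad \Gamma_\tau=\Gamma(h_\tau,h_\tau),\qquad\bar\Gamma_\tau=\mathbb E\Gamma_\tau,\qquad g_\tau=\Gamma_\tau-\bar\Gamma_\tau,\qquad g=g_0 .$$
Let $h^{[m]}$ be the sum formed from $z_i^{[m]}=\mathbb E(z_i\mid\eta_{i-m},\dots,\eta_i)$, and put $h_\tau^{[m]}=P_\tau h^{[m]}$.

**Lemma 2.4.** The following hold for all $\tau\ge0$ and $m\ge1$.

(a) We have $\max_j\|\Delta_jh_\tau\|_{12}\lesssim e^{-\tau}r$ and $\sum_j\|\Delta_jh_\tau\|_{12}\lesssim e^{-\tau}nr$. The same bounds hold for $h_\tau^{[m]}$. They hold for $h_\tau-h_\tau^{[m]}$ with an additional factor $m^{-1/3}$.

(b) We have $\operatorname{tr}\bar\Gamma_\tau\lesssim e^{-2\tau}p$ and $\|\mathcal Lh_\tau\|_2\lesssim e^{-\tau}\sqrt p$.

(c) If $\vartheta:\mathbb R^d\to\mathbb R^d$ is odd and $|\vartheta(v)-\vartheta(w)|\le K|v-w|(|v|^2+|w|^2)$, then $\|\sum_j\mathbb E'\vartheta(\Delta_jh_\tau)\|_2\lesssim Kr^2e^{-\tau}\sqrt p$.

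The next bound is the main place where the threshold $1/2$ enters. A direct application of the Efron–Stein inequality would require $\beta>1$.

**Proposition 2.5.** Let $1/2<\beta<1$. Let $(y_i)$ and $(\tilde y_i)$ be causal series of length $n$ whose $\mathcal L^4$ dependence measures are at most $(l+1)^{-1-\beta}$. Then
$$\Big\|\Gamma\Big(\sum_iy_i,\sum_i\tilde y_i\Big)-\mathbb E\,\Gamma\Big(\sum_iy_i,\sum_i\tilde y_i\Big)\Big\|_2\le C_\beta\sqrt n .$$

**Lemma 2.6.** There is $\gamma=\gamma(\alpha)\in(0,1)$ such that, for all $\tau,s>0$,
$$\|g_\tau\|_2\lesssim\delta e^{-2\tau},\qquad \|g_\tau-g\|_2\lesssim\delta\tau^\gamma,\qquad\|P_sg-g\|_2\lesssim\delta s^\gamma,$$
$$\sum_j\|\Delta_jP_sg\|_2^2\lesssim\frac{\delta^2}{s},\qquad\int_0^\infty\|\mathcal LP_sg\|_2\,ds\lesssim\delta .$$

## 3. Gaussian approximation in diverging dimension

### 3.1. The upper bound

**Theorem 3.1.** Under Assumption 2.1 with $\alpha>1/2$,
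$$\rho(S)\le C_\alpha\frac{D^2}{\lambda_*\sqrt n},$$
where $C_\alpha$ depends only on $\alpha$.

In Examples 2.2 and 2.3 this is (1.1), provided that $\lambda_*$ is bounded away from zero. No density, non-lattice or stationarity condition is imposed. No upper bound on the eigenvalues of $\operatorname{Cov}(S)$ is needed.

### 3.2. Lower bounds

**Theorem 3.2.** For every $\alpha>0$ there are constants $c,C,n_0>0$ with the following property. Whenever $n\ge n_0d$ is a multiple of $2d$, there are two series satisfying Assumption 2.1 with $D\le C\sqrt d$ and $\lambda_*=1$ such that, respectively,
$$\text{(i)}\quad\rho(S)\ge c\min\{1,\,d/\sqrt n\},\qquad\qquad\text{(ii)}\quad\rho(S)\ge c\min\{1,\,\sqrt d\,n^{-\alpha}\}.$$
Both series can be chosen to satisfy the coordinatewise condition of Example 2.2.

For $\alpha>1/2$, the largest value of $\rho(S)$ over this class is therefore of order $\min\{1,d/\sqrt n\}$. It tends to zero exactly when $d=o(\sqrt n)$. By (ii), Theorem 3.1 fails for every $\alpha<1/2$, even when $d=1$.

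## 4. Sieve statistics for precision matrices

We now return to the setting of [7, Section 4]. Let $x_i$ be a scalar series and $e_i$ its forecast errors. Let $\mathbf b(t)\in\mathbb R^c$ be a vector of basis functions, with $\zeta=\sup_t|\mathbf b(t)|$. For a lag order $b<n$, put
$$w_i=(x_{i-1}e_i,\dots,x_{i-b}e_i)^\top\otimes\mathbf b(i/n),\qquad \mathbf Z=n^{-1/2}\sum_{i=b+1}^n(w_i-\mathbb Ew_i)\in\mathbb R^{bc}.$$
The leading terms of the white noise and bandedness statistics of [7] have the form $\mathbf Z^\top E\mathbf Z$, with $E$ positive semidefinite.

**Corollary 4.1.** Suppose that $x_i$ and $e_i$ are causal and have $\mathcal L^{24}$ norms at most $K$. Suppose that their $\mathcal L^{24}$ dependence measures are at most $K(l+1)^{-1-\alpha}$ with $\alpha>1/2$, and that $\operatorname{Cov}(\mathbf Z)\succeq\lambda_*I$. Then
$$\rho(\mathbf Z)\le C_{\alpha,K}\,\frac{\zeta^2b}{\lambda_*}\sqrt{\frac bn}.$$
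In particular, the same bound holds for the Kolmogorov distance between $\mathbf Z^\top E\mathbf Z$ and its Gaussian counterpart, uniformly over $E\succeq0$.

For trigonometric, spline and wavelet bases $\zeta^2\asymp c$, and the bound is of order $bc\sqrt{b/n}$. The corresponding bound in [7] contains $(bc)^6/\sqrt n$. It assumes fewer moments, but much faster decay of dependence.

**Remark 4.2.** In practice $\Sigma=\operatorname{Cov}(\mathbf Z)$ is replaced by an estimate $\widehat\Sigma$. By Pinsker's inequality this adds at most $C|\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I|$ to the error. We do not study that term here.

## Appendix A. Proofs

Write $u*N(V)$ for the function $x\mapsto\mathbb Eu(x+W)$, where $W\sim N(0,V)$. Let $\mathcal C$ be the class of convex $1$-Lipschitz functions on $\mathbb R^d$. The letter $Z$ denotes a standard Gaussian vector independent of $(\eta,\eta')$, and $\partial_v=\langle v,\nabla\rangle$.

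### Proof of Theorem 3.1

We may assume $\alpha<1$. We may also assume that there are finitely many innovations. Indeed, conditioning $z_i$ on $(\eta_j)_{j\ge-N}$ preserves the dependence bound, and the resulting sums converge to $S$ in $\mathcal L^2$. A bound on their convex distances passes to the limit for the test functions of Lemma C.1. Letting $\varepsilon\to0$ there gives the same bound for $\rho(S)$.

We use the normalization of Section 2.2 and prove $\rho(h)\lesssim\delta$. Since $\rho\le1$, we may assume that $\delta$ is small. Set
$$t=r^2p^{1/5},\qquad\sigma_0=C_1t\log^2p,\qquad\varepsilon=rp^{1/4},$$
where $C_1\ge2$ will be fixed in Step 4. Until then no implied constant depends on $C_1$. For small $\delta$ we have $\sigma_0,\varepsilon\le1$. We also have
$$d^{1/4}\varepsilon\le\delta,\qquad\delta/\sqrt{\sigma_0}\le\sqrt p .\tag{A.1}$$

Fix a nonempty convex set $A$ and let $f=(1-\operatorname{dist}(\cdot,A)/\varepsilon)_+$. By Lemma C.1 it suffices to show that $|\mathbb Ef(h)-\mathbb Ef(Z)|\lesssim\delta$. The function $\varepsilon f=(\operatorname{dist}-\varepsilon)_+-(\operatorname{dist}-\varepsilon)$ is a difference of two members of $\mathcal C$.

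**Step 1. The interpolation.** For $\tau\ge0$ put
$$a=1-e^{-2\tau},\quad\sigma=\sigma_0+a,\quad V=(1+\sigma_0)I-\operatorname{Cov}(h_\tau),\quad s=(\tau+\sigma_0)^{1/20},\quad B_\tau=P_sg .$$
Let $\Sigma_k$ be the covariance of the component of $h$ in the $k$th eigenspace of $-\mathcal L$. Then $\sum_{k\ge1}\Sigma_k=I$, $\operatorname{Cov}(h_\tau)=\sum_ke^{-2k\tau}\Sigma_k$ and $\bar\Gamma_\tau=\sum_kke^{-2k\tau}\Sigma_k$. Consequently
$$V\succeq\sigma I,\qquad\partial_\tau V=2\bar\Gamma_\tau,\qquad I\preceq\bar\Gamma_\tau+V,\qquad\bar\Gamma_\tau\preceq\frac{V}{e^{2\tau}-1}.\tag{A.2}$$

For symmetric matrices $B$, let $\chi(B)\in[0,1]$ be a fixed smooth function of $|B|^2$ that equals $1$ for $|B|\le1/32$ and $0$ for $|B|\ge1/16$. For Lipschitz $u$ define
$$\Psi_u(x,B)=\chi(B)\,\big(u*N(\tfrac34V+aB)\big)(x).$$
On the support of $\chi$, the covariance here lies between $\frac{11}{16}V$ and $V$. Put
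$$u_\tau=f*N(V/4),\qquad\varphi(\tau)=\mathbb E\Psi_{u_\tau}(h_\tau,B_\tau).$$
Thus $\varphi(\tau)$ is the expectation of $f(h_\tau+N(0,V+aB_\tau))$, weighted by $\chi(B_\tau)$.

Below, $\nabla$ acts on $x$, and functions without arguments are evaluated at $(h_\tau,B_\tau)$. Define the linear functional
$$R(u)=\mathbb E\langle\Gamma_\tau,\nabla^2\Psi_u\rangle+\mathbb E\langle\mathcal Lh_\tau,\nabla\Psi_u\rangle .$$
The heat equation and (A.2) give
$$\varphi'(\tau)=R(u_\tau)+\mathbb E\langle e^{-2\tau}B_\tau-g_\tau,\nabla^2\Psi_{u_\tau}\rangle+\mathbb E\,D_B\Psi_{u_\tau}[\partial_\tau B_\tau].$$

By Lemma C.4, $|\nabla^2\Psi_{u_\tau}|\lesssim1/\sigma$. By Lemma 2.6, the middle term is therefore $\lesssim\delta(\tau+\sigma_0)^{\gamma/20-1}$ for $\tau\le1$, and $\lesssim\delta e^{-2\tau}$ for $\tau\ge1$. By Lemma C.5, the last term is $\lesssim\|\partial_\tau B_\tau\|_2=s'(\tau)\|\mathcal LP_sg\|_2$. Both terms have integrals $\lesssim\delta$. Hence
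$$|\varphi(\infty)-\varphi(0)|\lesssim\delta+\int_0^\infty|R(u_\tau)|\,d\tau .\tag{A.3}$$

**Step 2. Splitting $R$.** Fix $\tau$. Write $x=h_\tau$, $B=B_\tau$, $v_j=\Delta_jh_\tau$ and $\Psi=\Psi_u$. By (2.2),
$$R(u)=\frac12\sum_j\mathbb E\Big[\partial_{v_j}^2\Psi(x,B)-\partial_{v_j}\Psi(x,B)+\partial_{v_j}\Psi(x-v_j,B^{(j)})\Big].\tag{A.4}$$
Let $\omega:[0,\infty)\to[0,1]$ be a fixed smooth function that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put $\omega_j=\omega(|v_j|^2/\sigma)$. Let
$$q_j(\theta)=\partial_{v_j}^2\Psi(x-\theta v_j,B),\qquad T_j=\frac{q_j(0)+q_j(1)}2-\int_0^1q_j(\theta)\,d\theta .$$
The bracket in (A.4) equals
$$T_j+\tfrac12\big(q_j(0)-q_j(1)\big)+\partial_{v_j}\Psi(x-v_j,B^{(j)})-\partial_{v_j}\Psi(x-v_j,B).$$

Exchanging $\eta_j$ and $\eta_j'$ swaps $x$ with $x-v_j$ and $B$ with $B^{(j)}$. It changes the sign of $v_j$ and preserves $\omega_j$. Apply this exchange to the terms evaluated at $x-v_j$: in the last display for the weight $\omega_j$, and in (A.4) for the weight $1-\omega_j$. We obtain $R=R_1+R_2$, where
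$$R_1(u)=\frac12\sum_j\mathbb E\,\omega_j\big(\tfrac12\partial_{v_j}^2-\partial_{v_j}\big)\big[\Psi(x,B)-\Psi(x,B^{(j)})\big],$$
$$R_2(u)=\frac12\sum_j\mathbb E\big[\omega_jT_j+(1-\omega_j)q_j(0)\big]-\mathbb E\Big\langle\sum_j\mathbb E'[(1-\omega_j)v_j],\nabla\Psi(x,B)\Big\rangle .$$
Both functionals are linear in $u$.

**Step 3. The bound on $R_1$.** Let $W\sim N(0,\frac34V)$ be independent of everything else. Let $k_B$ and $k_{B,v}$ be the kernels of Lemma C.5. Then
$$\partial_v\Psi(x,B)=\mathbb E_W[\partial_vu(x+W)k_B(W)],\qquad\partial_v^2\Psi(x,B)=\mathbb E_W[\partial_vu(x+W)k_{B,v}(W)].$$
We have $|v_j|^2\le\sigma$ whenever $\omega_j\ne0$. The Cauchy–Schwarz inequality and Lemmas C.5 and 2.6 therefore give
$$|R_1(u)|\lesssim\Big(\sum_j\mathbb E\langle v_j,\nabla u(x+W)\rangle^2\Big)^{1/2}\Big(\sum_j\|\Delta_jB\|_2^2\Big)^{1/2}\lesssim\big(\mathbb E\,\nabla u^\top\Gamma_\tau\nabla u\big)^{1/2}\frac{\delta}{\sqrt s},$$
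where $\nabla u$ is evaluated at $x+W$.

For $u=u_\tau$, Lemma C.4 gives $|V^{1/2}\nabla u|\le2$. By (A.2) and Lemma 2.6,
$$\mathbb E\,\nabla u^\top\Gamma_\tau\nabla u\lesssim\frac1{e^{2\tau}-1}+\frac{\delta e^{-2\tau}}{\sigma}\lesssim\frac1{e^{2\tau}-1}.$$
Since $s^{-1/2}\le\tau^{-1/40}$, it follows that
$$\int_0^\infty|R_1(u_\tau)|\,d\tau\lesssim\delta .\tag{A.5}$$
For $F\in\mathcal C$ we use instead $\operatorname{tr}\bar\Gamma_\tau\lesssim e^{-2\tau}p$ and $\delta s^{-1/2}\le\delta r^{-1/20}\le p^{1/40}$. This gives
$$|R_1(F)|\lesssim e^{-\tau}p^{21/40}.\tag{A.6}$$

**Step 4. The bound on $R_2$ for convex functions.** Define
$$M(\tau)=\sup_{F\in\mathcal C}\mathbb E\langle\bar\Gamma_\tau+e^{-\tau}I,\nabla^2\Psi_F\rangle ,$$
which is finite by Lemma C.4. We first show that, for $F\in\mathcal C$,
$$|R_2(F)|\lesssim\frac{t\log^2p}{\sigma}\big(M(\tau)+e^{-\tau}\sqrt p\big).\tag{A.7}$$
The last term of $R_2(F)$ is $\lesssim(r^2/\sigma)e^{-\tau}\sqrt p$. This follows from $|\nabla\Psi_F|\le1$ and Lemma 2.4(c), applied with $\vartheta(v)=(1-\omega(|v|^2/\sigma))v$ and $K\lesssim1/\sigma$.

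For the other terms, separate an isotropic part of the Gaussian smoothing:
$$Y=x+\tfrac12\sqrt\sigma\,Z,\qquad H=\chi(B)\,\nabla^2\big(F*N(\tfrac34V+aB-\tfrac14\sigma I)\big)(Y).$$
Then $H\succeq0$ and $\mathbb E_ZH=\nabla^2\Psi_F$. Lemma C.4 gives $|H|\lesssim\sigma^{-1/2}$. Put $Z_j=\langle Z,v_j\rangle/|v_j|$ and $\lambda_j=2|v_j|/\sqrt\sigma$. A Gaussian change of measure shows that
$$q_j(\theta)=\mathbb E_Z\big[v_j^\top Hv_j\,e^{-\theta\lambda_jZ_j-\theta^2\lambda_j^2/2}\big].$$
When $\omega_j\ne0$ we have $\lambda_j\le2$, and hence
$$|T_j|\le\max_\theta|q_j''(\theta)|\lesssim\frac{|v_j|^2}{\sigma}\,\mathbb E_Z\big[v_j^\top Hv_j\,(1+Z_j^2)e^{\lambda_j|Z_j|}\big].$$

We bound the factor $(1+Z_j^2)e^{\lambda_j|Z_j|}$ in three cases.

- If $|v_j|^2\le t$ and $|Z_j|\le2\log p$, then $\lambda_j|Z_j|\le4$, and the factor is $\lesssim\log^2p$.
- If $|v_j|^2\le t$ and $|Z_j|>2\log p$, the factor is $\lesssim p^{-1}\cosh3Z_j$.
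- If $|v_j|^2>t$, the factor is $\lesssim\cosh3Z_j$.

Also, $1-\omega_j\le(2|v_j|^2/\sigma)\mathbf 1\{|v_j|^2>t\}$, because $\sigma\ge2t$. Define
$$\psi(v)=\frac{|v|^2}p+t\Big(\frac{2|v|^2}t-1\Big)_+^2,\qquad\xi=\sum_j\mathbb E'[\psi(v_j)\cosh3Z_j].\tag{A.8}$$
Since $\psi(v)\ge|v|^4/t$ for $|v|^2>t$, these estimates yield
$$\sum_j\mathbb E\big[\omega_j|T_j|+(1-\omega_j)q_j(0)\big]\lesssim\frac t\sigma\Big(\log^2p\;\mathbb E\langle\Gamma_\tau,H\rangle+\mathbb E\,\xi\|H\|_{\rm op}\Big).$$

By Lemma 2.6 and (A.1),
$$\mathbb E\langle\Gamma_\tau,H\rangle\lesssim M(\tau)+\|g_\tau\|_2\,\sigma^{-1/2}\lesssim M(\tau)+e^{-\tau}\sqrt p .$$
For the other term, let $\bar\xi=\mathbb E(\xi\mid Z)$. The inequality $y\le e^{-\tau}+e^\tau y^2$ gives
$$\mathbb E\,\xi\|H\|_{\rm op}\lesssim\mathbb E\big[(\bar\xi+e^{-\tau})\operatorname{tr}H\big]+\sigma^{-1/2}e^\tau\,\mathbb E(\xi-\bar\xi)^2 .$$
By Lemma B.1 and (A.1), the second summand is $\lesssim e^{-\tau}\sqrt p$.

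The same lemma represents $\bar\xi$ as a mixture of the functions $\cosh3\langle Z,\theta\rangle$ over deterministic unit vectors $\theta$, with total mass $\lesssim e^{-\tau}$. Multiplying by $e^{\pm3\langle Z,\theta\rangle}$ amounts to a deterministic translation of $F$ and a factor $e^{9/2}$. Since $\mathcal C$ is translation invariant, the first summand is $\lesssim M(\tau)$. This proves (A.7).

We now bound $M(\tau)$. The matrix $\nabla^2\Psi_F$ is positive semidefinite, and $\langle V,\nabla^2\Psi_F\rangle\lesssim\sqrt{\operatorname{tr}V}\lesssim\sqrt p$ by Lemma C.4. So (A.2) gives
$$M(\tau)\lesssim e^{-\tau}\sqrt p+\sup_{F\in\mathcal C}\mathbb E\langle\bar\Gamma_\tau,\nabla^2\Psi_F\rangle .$$
By the definition of $R$,
$$\mathbb E\langle\bar\Gamma_\tau,\nabla^2\Psi_F\rangle=R_1(F)+R_2(F)-\mathbb E\langle\mathcal Lh_\tau,\nabla\Psi_F\rangle-\mathbb E\langle g_\tau,\nabla^2\Psi_F\rangle .$$
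The last two terms are $\lesssim e^{-\tau}\sqrt p$ by Lemmas 2.4(b), 2.6 and C.4. With (A.6), (A.7) and $t\log^2p/\sigma\le1/C_1$, we get
$$M(\tau)\lesssim e^{-\tau}p^{21/40}+M(\tau)/C_1 .$$
Fix $C_1$ large enough to absorb the last term. Then
$$M(\tau)\lesssim e^{-\tau}p^{21/40},\qquad\sup_{F\in\mathcal C}|R_2(F)|\lesssim\frac{\sigma_0}\sigma e^{-\tau}p^{21/40}.\tag{A.9}$$

**Step 5. Integration.** The function $\varepsilon u_\tau$ is a difference of two members of $\mathcal C$. Moreover, $f$ is the average over $y\in(0,1)$ of the indicators of the convex sets $\{\operatorname{dist}(\cdot,A)\le y\varepsilon\}$. By Lemma C.2, $\frac12\sqrt\sigma\,u_\tau$ is therefore an average of such differences as well. Linearity and (A.9) give
$$\int_0^\infty|R_2(u_\tau)|\,d\tau\lesssim\sigma_0p^{21/40}\int_0^\infty\frac{e^{-\tau}}\sigma\min\Big\{\frac1\varepsilon,\frac1{\sqrt\sigma}\Big\}d\tau\lesssim\frac{\sigma_0p^{21/40}\log p}\varepsilon .$$
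Here we used $\sigma\asymp\min\{1,\sigma_0+\tau\}$ and $\varepsilon^2/\sigma_0\le\sqrt p$. By the choice of parameters,
$$\frac{\sigma_0p^{21/40}\log p}\varepsilon\lesssim rp^{19/40}\log^3p\lesssim r\sqrt p=\delta .\tag{A.10}$$
Together with (A.3) and (A.5), this shows that $|\varphi(\infty)-\varphi(0)|\lesssim\delta$.

**Step 6. The endpoints.** As $\tau\to\infty$, both $h_\tau$ and $B_\tau$ tend to zero. Hence $\varphi(\infty)=\mathbb Ef(\sqrt{1+\sigma_0}\,Z)$. By Pinsker's inequality this differs from $\mathbb Ef(Z)$ by $\lesssim\sigma_0\sqrt d\lesssim\delta$.

At the other end, $\varphi(0)=\mathbb E\chi(B_0)f(h+\sqrt{\sigma_0}Z)$. For $F\in\mathcal C$, Jensen's inequality and the gradient inequality give
$$0\le\mathbb E\chi(B_0)\big[F(h+\sqrt{\sigma_0}Z)-F(h)\big]\le\mathbb E\chi(B_0)\langle\sqrt{\sigma_0}Z,\nabla F(h+\sqrt{\sigma_0}Z)\rangle\le\sigma_0M(0).$$
The last inequality follows from Gaussian integration by parts, because $F*N(\sigma_0I/4)\in\mathcal C$. By (A.9) and (A.10),
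$$|\varphi(0)-\mathbb E\chi(B_0)f(h)|\le2\sigma_0M(0)/\varepsilon\lesssim\delta .$$
Finally, $\mathbb E(1-\chi(B_0))\lesssim\|g\|_2^2\lesssim\delta^2$. This completes the proof. ∎

### Proof of Theorem 3.2

Let $N_0$ be a standard normal variable. We first prove the following claim. Suppose that the coordinates of $S$ are i.i.d. and centered, with variance in $[1,2]$. Suppose also that, for all smooth $v$ with bounded derivatives,
$$\mathbb Ev(S_1)-\mathbb Ev(G_1)=\kappa\,\mathbb Ev'''(N_0)+O\big(\kappa^2\max_{2\le k\le6}\|v^{(k)}\|_\infty\big).\tag{A.11}$$
Then $\rho(S)\ge c\min\{1,\kappa\sqrt d\}$ for all small $\kappa>0$.

For bounded $d$, take $v=\Phi$, the normal distribution function. It is a mixture of indicators of half-lines, and $\mathbb E\Phi'''(N_0)\ne0$. So the claim holds in this case.

For large $d$ we may discard coordinates and assume $d\le\kappa^{-2}$. Let $u(y)=\mathbb E(y-1-N_0)_+$. This function is convex, has bounded derivatives, and satisfies $\mathbb Eu'''(N_0)>0$. Put
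$$Q(x)=d^{-1/2}\sum_k\big(u(x_k)-\mathbb Eu(G_1)\big).$$
The sublevel sets of $Q$ are convex, so $|\mathbb E\Phi(Q(S))-\mathbb E\Phi(Q(G))|\le\rho(S)$.

Replace the coordinates of $S$ by those of $G$ one at a time. At step $k$, apply (A.11) to
$$v(y)=\mathbb E\Phi\big(Q_k+d^{-1/2}(u(y)-\mathbb Eu(G_1))\big),$$
where $Q_k$ is the contribution of the other coordinates. The mean and variance of $Q_k$ are bounded, so $\mathbb E\Phi'(Q_k)\ge c$. The first six derivatives of $v$ are $O(d^{-1/2})$, and
$$\mathbb Ev'''(N_0)=d^{-1/2}\,\mathbb E\Phi'(Q_k)\,\mathbb Eu'''(N_0)+O(d^{-1}).$$
Summing over $k$ gives $\rho(S)\ge\kappa\sqrt d\,(c-O(d^{-1/2})-O(\kappa))$, which proves the claim.

(i) Let $\eta_i$ be bounded i.i.d. variables with mean $0$, variance $1$ and third moment $\mu>0$. Split the indices into $d$ blocks of length $m=n/d$. On the $k$th block, let $z_i$ be $\sqrt d\,\eta_i$ times the $k$th unit vector. Lindeberg's replacement, applied first to $v$ and then to $v'''$, gives (A.11) with $\kappa=\mu/(6\sqrt m)$. Thus $\kappa\sqrt d\asymp d/\sqrt n$. Multiplying by an orthogonal matrix with entries $O(d^{-1/2})$, such as the discrete cosine matrix, makes all coordinates bounded and does not change $\rho$.

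(ii) Take $d$ independent copies of the following scalar series. With standard normal $\eta_i$, put
$$T=n^{-1/2}\sum_{i=1}^{n/2}\eta_i,\qquad z_i=\eta_i+2n^{-1/2-\alpha}\big(T^2-\tfrac12\big)\mathbf 1\{i>n/2\}.$$
For $1\le l<n$, the dependence measure at lag $l$ is $O(n^{-1-\alpha})$, and for larger $l$ it is zero. We have $S_1=N_0+n^{-\alpha}(T^2-\frac12)$ with $N_0=n^{-1/2}\sum_{i=1}^n\eta_i$, and $\operatorname{Var}S_1=1+n^{-2\alpha}/2$. Gaussian integration by parts gives $\mathbb E[v'(N_0)(T^2-\frac12)]=\frac14\mathbb Ev'''(N_0)$. Taylor's formula now yields (A.11) with $\kappa=n^{-\alpha}/4$. ∎

### Proof of Corollary 4.1

Group the indices and the innovations into consecutive blocks of length $b$, and put $n'=\lceil n/b\rceil$. Then $\mathbf Z=(n')^{-1/2}\sum_my_m$, where $y_m$ is $(n'/n)^{1/2}$ times the centered sum of the $w_i$ in block $m$. This series is causal in the blocked innovations.

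Write $\theta_l=(l+1)^{-1-\alpha}$. The part $x_{i-k}e_i\mathbf b(i/n)$ of $w_i$ has $\mathcal L^{12}$ dependence measure at most $C\zeta(\theta_l+\theta_{l-k}\mathbf 1\{l\ge k\})$. This is summable in $l$, uniformly in $k$. By Lemma C.3, the corresponding part of $y_m$ has norm at most $C\zeta$. Hence $\|y_m\|_{12}\le C\zeta\sqrt b$, which handles block lags $l\le2$.

For $l\ge3$, resample the $b$ innovations of block $m-l$ one at a time. The change in $y_m$ has norm at most
$$Cb^{-1/2}\cdot b^2\cdot\zeta\sqrt b\,(lb)^{-1-\alpha}\le C\zeta\sqrt b\,l^{-1-\alpha}.$$
Now apply Theorem 3.1 with length $n'$ and $D=C\zeta\sqrt b$. ∎

## Appendix B. Additional proofs

We use the following inequality twice. If $\mathbb E_ju_j=0$ for every $j$, then
$$\mathbb E\Big|\sum_ju_j\Big|^2\le\sum_j\mathbb E|u_j|^2+\sum_{j\ne k}\mathbb E|\Delta_ku_j|^2 .\tag{B.1}$$
It holds because $\mathbb E\langle u_j,u_k\rangle=\mathbb E\langle(\mathrm{Id}-\mathbb E_k)u_j,(\mathrm{Id}-\mathbb E_j)u_k\rangle$. It also holds conditionally on innovations whose indices do not occur in the sum.

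### Proof of Lemma 2.4

The difference $\Delta_jP_\tau f$ is $e^{-\tau}$ times an average of $\Delta_jf$ over the other innovations. Thus $P_\tau$ multiplies bounds on first differences by $e^{-\tau}$, and bounds on second differences by $e^{-2\tau}$.

The bounds for $h$ and $h^{[m]}$ in (a) follow by summing the dependence measures over $i$, or over both $i$ and $j$. Lemma C.3 gives $\|z_i-z_i^{[m]}\|_{12}\lesssim\sqrt p\,m^{-1/2-\alpha}\le\sqrt p/m$. Therefore
$$\|\Delta_{i-l}(z_i-z_i^{[m]})\|_{12}\lesssim\sqrt p\,\min\{(l+1)^{-1-\alpha},m^{-1}\}.\tag{B.2}$$
The sum of this minimum over $l$ is $\lesssim m^{-1/3}$. This proves (a), and with it the trace bound in (b).

For $l\ge1$, causality gives $\|\Delta_{k+l}\Delta_kh\|_{12}\le2n^{-1/2}\sum_{i\ge k+l}\|\Delta_kz_i\|_{12}$. The maximum of this over $k$ is $\lesssim rl^{-\alpha}$, and its sum over $k$ is $\lesssim nrl^{-\alpha}$. Since $\alpha>1/2$,
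$$\sum_{j\ne k}\|\Delta_j\Delta_kh_\tau\|_{12}^2\lesssim e^{-4\tau}p .$$
For odd $\vartheta$, the variable $u_j=\mathbb E'\vartheta(\Delta_jh_\tau)$ satisfies $\mathbb E_ju_j=0$ by exchangeability. Now (B.1) with $\vartheta(v)=v$ gives the bound on $\mathcal Lh_\tau$. Together with Hölder's inequality, (B.1) also gives (c). ∎

### Proof of Proposition 2.5

Constants here depend on $\beta$. Put $\theta_l=(l+1)^{-1-\beta}$ and $\Theta_l=\sum_{k\ge l}\theta_k\lesssim(l+1)^{-\beta}$. The terms of $\Gamma$ with $j\le0$ have total norm at most $\sum_l\Theta_l^2\lesssim1$.

For the other terms, pad both series with zeros so that $n$ is a power of two. For a dyadic interval $J\subset[1,n]$, let $J^-$ and $J^+$ be its halves, and write $y_J=\sum_{i\in J}y_i$. By causality and telescoping over the dyadic tree, twice the remaining part of $\Gamma$ equals
$$\sum_j\mathbb E'[\Delta_jy_j(\Delta_j\tilde y_j)^\top]+\sum_J\sum_{j\in J^-}\mathbb E'\big[\Delta_jy_{J^+}(\Delta_j\tilde y_J)^\top+\Delta_jy_{J^-}(\Delta_j\tilde y_{J^+})^\top\big].$$
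If $\|\Delta_kX_J\|_2\le w_{kJ}$, then Lemma C.3 gives
$$\Big\|\sum_J(X_J-\mathbb EX_J)\Big\|_2^2\lesssim\Big(\max_k\sum_Jw_{kJ}\Big)\sum_{k,J}w_{kJ}.\tag{B.3}$$
For the first sum in the decomposition we can take $w_{kj}\lesssim\theta_{j-k}\mathbf 1\{k\le j\}$, so its variance is $\lesssim n$.

Up to transposition and interchange of the two series, the other terms have the form
$$X_J=\sum_{j\in J^-}\mathbb E'[\Delta_jy_{J^+}(\Delta_jU)^\top],\qquad U\in\{\tilde y_J,\tilde y_{J^-}\}.$$
Fix the length $2m$ of $J$. Then $\|X_J\|_2\lesssim\sum_{l\le m}\Theta_l\lesssim m^{1-\beta}$. Let $\mathcal G$ be generated by the innovations before $J$, and put $\tilde X_J=\mathbb E(X_J\mid\mathcal G)$. The variables $X_J-\tilde X_J$ are martingale differences, so their sum has norm $\lesssim\sqrt n\,m^{1/2-\beta}$.

It remains to treat $\sum_J\tilde X_J$. Let $k=\min J-u$ with $u\ge1$. By the product rule, $\Delta_k\tilde X_J$ is a sum of two conditional expectations given $\mathcal G$ and $\eta_k'$.

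In the first, $\Delta_k$ falls on $y_{J^+}$. Exchanging $\eta_j$ and $\eta_j'$ shows that this term equals
$$2\,\mathbb E\big[(\Delta_ky_{J^+})\,Y^\top\mid\mathcal G,\eta'_k\big],\qquad Y=\sum_{j\in J^-}\mathbb E'\Delta_jU .$$
We have $\|\Delta_ky_{J^+}\|_4\le m\theta_{u+m}$. The conditional form of (B.1) gives $\|\mathbb E(|Y|^2\mid\mathcal G)\|_2\lesssim m\sum_l\Theta_l^2\lesssim m$. By the conditional Cauchy–Schwarz inequality, this term has $\mathcal L^2$ norm $\lesssim m^{3/2}\theta_{u+m}$.

In the second, $\Delta_k$ falls on $U$. Its norm is at most a constant times
$$\sum_{j\in J^-}\Theta_{\min J^+-j}\,\min\{\Theta_{j-k},\,m\theta_u\}.$$
This is $\lesssim m^{1-2\beta}$ for $u\le m$, and $\lesssim m^{2-\beta}\theta_u$ for $u>m$. In both cases it is $\lesssim m^{3/2}\theta_{u+m}$, because $\beta>1/2$.

Thus (B.3) applies to the $\tilde X_J$ with $w_{kJ}\lesssim m^{3/2}\theta_{u+m}$. Its two factors are $\lesssim m^{1/2-\beta}$ and $\lesssim nm^{1/2-\beta}$. Each level of the tree therefore contributes $\lesssim\sqrt n\,m^{1/2-\beta}$, and these bounds are summable over dyadic $m$. ∎

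### Proof of Lemma 2.6

The dependence measures of $P_\tau z_i$ carry a factor $e^{-\tau}$. So Proposition 2.5 gives $\|g_\tau\|_2\lesssim e^{-2\tau}p/\sqrt n$, which is the first bound.

Fix $\beta\in(1/2,\alpha)$ and put $\gamma=(\alpha-\beta)/(4+4\alpha)$. For $x>0$,
$$\min\{(l+1)^{-1-\alpha},x\}\le x^{4\gamma}(l+1)^{-1-\beta}.\tag{B.4}$$
Resampling the innovations one at a time shows that $\|z_i-P_\tau z_i\|_4\lesssim\sqrt p\,\tau^{1/4}$. By (B.4), the $\mathcal L^4$ dependence measures of $z_i-P_\tau z_i$ are $\lesssim\sqrt p\,\tau^\gamma(l+1)^{-1-\beta}$. Bilinearity and Proposition 2.5 give $\|g_\tau-g\|_2\lesssim\delta\tau^\gamma$.

In the same way, (B.2) and (B.4) show that the centered version of $\Gamma(h^{[m]},h^{[m]})$ is within $C\delta m^{-\gamma}$ of $g$ in $\mathcal L^2$. That matrix is a sum of functions of at most $2m+1$ innovations. Hence the component of $g$ with eigenvalues in $[2^k,2^{k+1})$ has norm $\lesssim\delta2^{-\gamma k}$.

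Summing over $k$ gives the bounds on $P_sg-g$ and on $\int\|\mathcal LP_sg\|_2\,ds$. The remaining bound follows from (2.2) and $\lambda e^{-2\lambda s}\le1/s$. ∎

### The variable $\xi$

**Lemma B.1.** Let $\delta\le1$ and $t=r^2p^{1/5}$. Let $\xi$ be defined by (A.8), and put $\bar\xi=\mathbb E(\xi\mid Z)$. Then $\bar\xi=\int\cosh(3\langle Z,\theta\rangle)\,\nu(d\theta)$ for a deterministic measure $\nu$ on the unit sphere with mass $\lesssim e^{-\tau}$. Moreover, $\mathbb E(\xi-\bar\xi)^2\lesssim e^{-2\tau}\delta$.

*Proof.* The representation holds because $Z$ is independent of $(\eta,\eta')$. We have $\psi(v)\lesssim|v|^2/p+|v|^{12}/t^5$. By Lemma 2.4(a), the mass of $\nu$ is
$$\sum_j\mathbb E\psi(v_j)\lesssim e^{-2\tau}(1+pr^{10}/t^5)\lesssim e^{-\tau}.$$

Regard $\Xi(v)=\psi(v)\cosh(3\langle Z,v\rangle/|v|)$, with $\Xi(0)=0$, as a map into the Hilbert space $\mathcal L^2(Z)$. Its derivative has norm at most a constant times
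$$|\nabla\psi(v)|+\psi(v)/|v|\lesssim|v|/p+|v|^5/t^2 .$$
Put $X_j=\mathbb E'\Xi(\Delta_jh_\tau)$ and $X_j^{[m]}=\mathbb E'\Xi(\Delta_jh_\tau^{[m]})$. The latter depends only on $\eta_{j-m},\dots,\eta_{j+m}$. Hölder's inequality, with $\frac1{12}+\frac5{12}=\frac12$, gives
$$\|X_j-X_j^{[m]}\|_2\lesssim rp^{-2/5}\|\Delta_j(h_\tau-h_\tau^{[m]})\|_{12},\qquad\|X_j^{[1]}\|_2\lesssim rp^{-2/5}\|\Delta_jh_\tau^{[1]}\|_{12}.$$

The variables $X_j^{[2m]}-X_j^{[m]}$ are $4m$-dependent. By Lemma 2.4(a), their centered sum has norm $\lesssim e^{-\tau}r^2p^{-2/5}\sqrt{nm}\,m^{-1/3}$. The centered sum of the $X_j^{[1]}$ satisfies this bound with $m=1$.

Sum these bounds over dyadic $m<n$. For the remainder, with $m\ge n$, use the triangle inequality. This gives $\|\xi-\bar\xi\|_2\lesssim e^{-\tau}p^{3/5}n^{-1/3}$. Finally, $p\le\sqrt n$ implies $p^{6/5}n^{-2/3}=\delta p^{1/5}n^{-1/6}\le\delta$. ∎

## Appendix C. Preliminary lemmas

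The first lemma follows from Ball's bound $4d^{1/4}$ on the Gaussian perimeter of convex sets [1]; see also [2, 16].

**Lemma C.1.** Let $f_{A,\varepsilon}=(1-\operatorname{dist}(\cdot,A)/\varepsilon)_+$. For any random vector $X$ in $\mathbb R^d$ and any $\varepsilon>0$,
$$\sup_A|\mathbb P(X\in A)-\mathbb P(Z\in A)|\le4d^{1/4}\varepsilon+\sup_A|\mathbb Ef_{A,\varepsilon}(X)-\mathbb Ef_{A,\varepsilon}(Z)|,$$
where both suprema are over nonempty convex sets.

**Lemma C.2.** If $K$ is convex and $V\succeq\sigma I$, then $\sqrt\sigma\,(\mathbf 1_K*N(V))$ is a difference of two members of $\mathcal C$.

*Proof.* Unless the convolution is constant, it equals $\Phi(w)$ for a finite function $w$. This function is concave by Ehrhard's inequality [8]. It is $\sigma^{-1/2}$-Lipschitz by the Neyman–Pearson lemma for Gaussian shifts.

Since $\Phi'$ is unimodal, $\Phi=\Phi_1-\Phi_2$ with each $\Phi_i$ concave, nondecreasing and $1$-Lipschitz. One may take $\Phi_1'(y)=\Phi'(\max\{y,0\})$. Then $-\sqrt\sigma\,\Phi_i(w)\in\mathcal C$ for $i=1,2$. ∎

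The next lemma is Burkholder's inequality [3], applied to the Doob martingale. For $q=2$ it is the Efron–Stein inequality [11].

**Lemma C.3.** Let $f(\eta)$ take values in a Hilbert space, let $J\subset\mathbb Z$, and let $q\ge2$. Then
$$\|f-\mathbb E(f\mid\eta_j,\,j\notin J)\|_q\le C_q\Big(\sum_{j\in J}\|\Delta_jf\|_q^2\Big)^{1/2}.$$

**Lemma C.4.** Let $V\succeq\sigma I$ and $\tilde u=u*N(V)$.

- If $|u|\le1$, then $|V^{1/2}\nabla\tilde u|\le1$ and $|\nabla^2\tilde u|\le\sqrt2/\sigma$.
- If $u$ is $1$-Lipschitz, then $|\nabla^2\tilde u|\le\sigma^{-1/2}$ and $|\langle V,\nabla^2\tilde u\rangle|\le\sqrt{\operatorname{tr}V}$.

*Proof.* The first three bounds follow from Gaussian integration by parts and Bessel's inequality for the Hermite polynomials of degrees one and two. The last follows from $\langle V,\nabla^2\tilde u(x)\rangle=\mathbb E\langle W,\nabla u(x+W)\rangle$, where $W\sim N(0,V)$. ∎

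**Lemma C.5.** Let $V\succeq\sigma I$ and $0\le a\le\sigma$, and let $\chi$ be as in Step 1. Put $V_B=\frac34V+aB$ and
$$k_B=\chi(B)\frac{dN(0,V_B)}{dN(0,V_0)},\qquad k_{B,v}(w)=k_B(w)\langle v,V_B^{-1}w\rangle .$$
As maps into $\mathcal L^2(N(0,V_0))$, the kernels $k_B$ and $k_{B,v}$ are Lipschitz in $B$ for the Frobenius norm. Their Lipschitz constants are at most $C$ and $C|v|/\sqrt\sigma$, where $C$ is an absolute constant.

*Proof.* After multiplication by $V_0^{-1/2}$, the two laws are $N(0,I+E)$ and $N(0,I)$. Here $E$ is linear in $B$, with $|E|\le\frac43|B|$. So $|E|\le1/12$ on the support of $\chi$.

If the $e_i$ are the eigenvalues of $E$, the fourth moment of the density ratio is $\prod_i(1+e_i)^{-3/2}(1-3e_i)^{-1/2}\le e^{C|E|^2}$. The derivative of the logarithm of the ratio in a direction $E'$ is
$$\tfrac12\big[w^\top(I+E)^{-1}E'(I+E)^{-1}w-\operatorname{tr}((I+E)^{-1}E')\big].$$
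Under $N(0,I)$ its mean is $O(|E||E'|)$, and its $\mathcal L^8$ norm is $O(|E'|)$.

The linear form in $k_{B,v}$ has $\mathcal L^8$ norm $O(|v|/\sqrt\sigma)$. Its derivative in the direction $E'$ has $\mathcal L^8$ norm $O(|v||E'|/\sqrt\sigma)$. The product rule and Hölder's inequality finish the proof. ∎

## References

[1] Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.* **10**, 411–420.

[2] Bentkus, V. (2003). On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference* **113**, 385–402.

[3] Burkholder, D. L. (1988). Sharp inequalities for martingales and stochastic integrals. *Astérisque* **157–158**, 75–94.

[4] Cai, Z.-J., Yang, J.-C. and Zhang, Z.-S. (2026). Improved Berry–Esseen bounds for multivariate nonlinear statistics in convex distance. arXiv:2610.10022.

[5] Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* **36**, 1584–1610.

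[6] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[7] Ding, X. and Zhou, Z. (2018). Estimation and inference for precision matrices of non-stationary time series. arXiv:1803.01188.

[8] Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Math. Scand.* **53**, 281–301.

[9] Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* **48**, 2494–2524.

[10] Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. *Ann. Appl. Probab.* **34**. arXiv:2009.00339.

[11] Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9**, 586–596.

[12] Jirak, M. (2016). Berry–Esseen theorems under weak dependence. *Ann. Probab.* **44**, 2024–2063.

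[13] Jirak, M. (2023). A Berry–Esseen bound with (almost) sharp dependence conditions. *Bernoulli* **29**, 1219–1245.

[14] Ling, Z. (2026). The multivariate Berry–Esseen theorem with an absolute constant. arXiv:2611.02195.

[15] Liu, M., Yang, J. and Zhou, Z. (2025). Wasserstein and convex Gaussian approximations for non-stationary time series of diverging dimensionality. arXiv:2506.08723.

[16] Raič, M. (2019). A multivariate Berry–Esseen theorem with explicit constants. *Bernoulli* **25**, 2824–2853.

[17] Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* **102**, 14150–14154.

[18] Zhilova, M. (2026). Sharp and explicit Berry–Esseen inequalities over convex sets. arXiv:2611.13106.
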